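\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\def\HH{{\mathbb H}}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\id{{\rm id}}

\begin{document}
\title[Half-rigid affine varieties]{The automorphism group of a half-rigid affine variety}
\author{Claude}
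\date{Autonomous unpublished manuscript}

\begin{abstract}
We call an affine variety $X$ half-rigid if $\KK[X]$ has a $\ZZ$-grading whose homogeneous locally nilpotent derivations of non-positive degree span a finite-dimensional space. Rigid varieties and all affine cones are half-rigid. Let $\cI(X)$ be the group of automorphisms joined to the identity by an affine line. For half-rigid $X$ we prove that all tori $\TT\subseteq\Aut(X)$ of maximal dimension are conjugate under $\cI(X)$, and that $\Aut^\circ(X)=\cI(X)\cdot\TT$. For rigid $X$ the group $\cI(X)$ is trivial, and these are theorems of Arzhantsev--Gaifullin and of Perepechko. As an application, we extend the description of the automorphism group of a rigid trinomial hypersurface to the non-rigid case, and solve the isomorphism problem for all trinomial hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\KK$ is an algebraically closed field of characteristic zero and $X$ is an irreducible affine variety over $\KK$. By a torus in $\Aut(X)$ we mean an algebraic torus acting regularly and effectively on $X$. Unlike in an algebraic group, tori of maximal dimension in $\Aut(X)$ need not be conjugate. They are conjugate for affine spaces \cite{BB} and for toric varieties \cite{De,Gu}, but cylinders over Danielewski surfaces carry whole families of conjugacy classes; see \cite{GP,Ga}.

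The variety $X$ is \emph{rigid} if the additive group $\GG_a$ acts on it only trivially, that is, if $\KK[X]$ has no nonzero locally nilpotent derivation (LND). Arzhantsev and Gaifullin proved that in this case one torus $\TT\subseteq\Aut(X)$ contains all others \cite[Theorem~1]{AG}. They deduced that $\Aut(X)$ is a finite extension of $\TT$ when the grading given by $\TT$ is pointed. They also computed the automorphisms and isomorphisms of rigid trinomial hypersurfaces \cite[Theorems~3 and~5]{AG}, and posed the isomorphism problem for non-rigid ones.

Perepechko \cite{Pe} has recently shown that the neutral component $\Aut^\circ(X)$ of a rigid variety equals $\TT$. There are analogous results for semirigid varieties, on which all nonzero LNDs have the same kernel \cite{PR,Pe}. Rigid and semirigid varieties of complexity one are studied in \cite{BG,Ra}, and rigid hypersurfaces with separated variables in \cite{Tr}. In all these cases the subgroup $\SAut(X)$ generated by the $\GG_a$-actions is commutative.

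In this paper we fix a $\ZZ$-grading and put no restriction on the LNDs of positive degree. The group $\SAut(X)$ may then be as large as that of an affine space. Our results hold modulo the normal subgroup $\cI(X)$ of automorphisms that are joined to the identity by a family over the affine line. This subgroup is trivial exactly when $X$ is rigid.

In Sections~\ref{s2} and~\ref{s3} the variety $X$ is arbitrary. We consider a one-parameter subgroup $\lambda$ whose LNDs of negative degree span a finite-dimensional space. We show that every torus of maximal dimension contains an $\cI(X)$-conjugate of $\lambda$, and that $\Aut^\circ(X)$ is generated by $\cI(X)$ and the connected centralizer of $\lambda$ (Theorem~\ref{tori}).

If the LNDs of degree zero also span a finite-dimensional space, we call $X$ half-rigid. Then all tori $\TT$ of maximal dimension are conjugate under $\cI(X)$, and $\Aut^\circ(X)=\cI(X)\cdot\TT$ (Theorem~\ref{half}). The trivial grading on a rigid variety gives back the theorems of \cite{AG} and \cite{Pe} on rigid varieties. If $X$ is any affine cone, then $\Aut(X)/\cI(X)$ is a finite extension of a torus, and $\Aut(X)$ has finitely many connected components (Theorem~\ref{levi}).

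We then turn to trinomial hypersurfaces and, more generally, to sums of monomials in disjoint sets of variables. Theorem~\ref{main} splits $\Aut(X)$ as a semi-direct product of an explicit linear group and a subgroup of $\cI(X)$. Theorem~\ref{iso} solves the problem from \cite{AG}: two singular trinomial hypersurfaces are isomorphic, or even stably isomorphic, only if the trinomials differ by a permutation of variables.

Two natural strengthenings are false. Even on a cone, a torus need not be conjugate into $\TT$ (Example~\ref{cusp}). Even for a trinomial threefold, $\cI(X)$ cannot be replaced by $\SAut(X)$ (Example~\ref{nosaut}).

Several tools are borrowed. Extreme components of a semisimple derivation are used as in \cite{FZ,AG}. Proposition~\ref{centr} adapts the argument of \cite{Pe} to a centralizer. Passing to finite jets is the usual way to prove conjugacy of maximal tori for a complete local ring, see e.g.~\cite{Ko}, and for two positive gradings with a common vertex Theorem~\ref{tori}(a) is close to that fact. In general, however, our gradings have infinite-dimensional components of both signs, nothing is assumed about the torus except its dimension, and we control the conjugating element.

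\section{Subtori and filtrations} \label{s2}

Put $A=\KK[X]$ and identify $\Aut(X)$ with $\Aut(A)$. A \emph{family} of automorphisms over a variety $C$ is a collection $(g_c)_{c\in C}$ such that $(c,x)\mapsto(c,g_cx)$ is an automorphism of $C\times X$. For a subgroup $G\subseteq\Aut(X)$, let $G^\circ$ consist of the members of those families in $G$ that have an irreducible base and contain $\id$. It suffices to use smooth affine curves as bases, and $\Aut^\circ(X)$ is the usual neutral component \cite[Section~2.2]{FK}. Let $\cI(X)$ consist of the members of families $(g_s)_{s\in\KK}$ with $g_0=\id$. We obtain normal subgroups
$$
\SAut(X)\subseteq\cI(X)\subseteq\Aut^\circ(X).
$$

We use the following properties of an LND $D$, see \cite{F}. Its kernel is factorially closed. If $a$ divides $D(a)$, then $D(a)=0$. If $D(s)=1$, then $A$ is the polynomial ring $(\Ker D)[s]$. The extreme homogeneous components of $D$ in any $\ZZ$-grading are LNDs.

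A one-parameter subgroup $\lambda\colon\KK^\times\to\Aut(X)$, possibly trivial, is the same as a grading $A=\bigoplus_{n\in\ZZ}A_n$, where $\lambda(t)$ acts on $A_n$ by $t^n$. Its \emph{Euler derivation} acts on $A_n$ by $n$. Denote by $\nn_{<0}(\lambda)$ and $\nn_{\le0}(\lambda)$ the linear spans of the homogeneous LNDs of negative and of non-positive degree. Let $Z_\lambda$ be the centralizer of $\lambda$, that is, the group of graded automorphisms.

\begin{theorem} \label{tori}
Let $X$ be an affine variety and $\lambda$ a one-parameter subgroup of $\Aut(X)$ with $\dim\nn_{<0}(\lambda)<\infty$. Then
\begin{itemize}
\item[(a)] every torus of maximal dimension in $\Aut(X)$ contains $g\lambda g^{-1}$ for some $g\in\cI(X)$;
\item[(b)] $\Aut^\circ(X)=\cI(X)\cdot Z_\lambda^\circ$.
\end{itemize}
\end{theorem}

The proof is completed in the next section. It is based on the filtration $F^n=\bigoplus_{m\ge n}A_m$. Let $\cP_\lambda$ be the group of automorphisms $g$ with $g(F^n)=F^n$ for all $n$. Its action on the quotients $F^n/F^{n+1}=A_n$ defines a retraction $\gr\colon\cP_\lambda\to Z_\lambda$. Denote the kernel of $\gr$ by $\cU_\lambda$.

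\begin{lemma} \label{gr}
Let $\lambda$ be any one-parameter subgroup.
\begin{itemize}
\item[(a)] For $g\in\cP_\lambda$ the family $\lambda(s)g\lambda(s)^{-1}$ extends to $s=0$ with value $\gr g$. In particular, $\cU_\lambda\subseteq\cI(X)$.
\item[(b)] The map $\gr$ is injective on every torus $S\subseteq\cP_\lambda$.
\item[(c)] If $\lambda'$ is a one-parameter subgroup of $\cP_\lambda$ with $\gr\circ\lambda'=\lambda$, then $\lambda'=u\lambda u^{-1}$ for some $u\in\cU_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $a\in A_n$ and $g(a)=\sum_{j\ge0}a_j$ with $a_j\in A_{n+j}$, then $\lambda(s)g\lambda(s)^{-1}(a)=\sum s^ja_j$. The same applies to $g^{-1}$.

(b) The algebra $A$ is spanned by $S$-eigenvectors. The lowest component of an eigenvector is an eigenvector of $\gr S$ with the same character.

(c) Let $A=\bigoplus A'_n$ be the grading given by $\lambda'$. Each $F^n$ is homogeneous for this grading, and $\lambda'$ acts on $F^n/F^{n+1}$ with weight $n$. Hence every nonzero element of $A'_n$ lies in $F^n\setminus F^{n+1}$, the projection $A'_n\to A_n$ is bijective, and $F^n=\bigoplus_{m\ge n}A'_m$. These projections respect multiplication. Their inverses define the required automorphism $u$.
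\end{proof}

We say that $\lambda$ is \emph{positive} if $A_n=0$ for $n<0$ and $A_0=\KK$. A variety with a positive grading is called a \emph{cone}. Every variety with a pointed grading in the sense of \cite{AG} is a cone.

\begin{lemma} \label{dich}
If $0<\dim\nn_{<0}(\lambda)<\infty$, then $\lambda$ is positive. If $0<\dim\nn_{\le0}(\lambda)<\infty$, then $X$ is a cone.
\end{lemma}

\begin{proof}
Take a nonzero homogeneous LND $D$ in the space under consideration. Its kernel contains no non-constant homogeneous element $h$ of degree $\le0$, since the LNDs $h^kD$ would be linearly independent. If $a\ne0$ had negative degree, the last nonzero term of the sequence $D^k(a)$ would be such an element. So $A_n=0$ for $n<0$, and $A_0\cap\Ker D=\KK$.

If $D(A_0)=0$, which is automatic for $\deg D<0$, then $\lambda$ is positive. Otherwise $\deg D=0$, and there is $s\in A_0$ with $D(s)=1$. Then $A=(\Ker D)[s]$, and giving $s$ the new degree $1$ we obtain a positive grading.
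\end{proof}

\begin{lemma} \label{noneg}
If $\nn_{<0}(\lambda)=0$, then $\Aut^\circ(X)\subseteq\cP_\lambda$.
\end{lemma}

\begin{proof}
Let $D$ be the Euler derivation of a one-parameter subgroup $\mu$. Suppose that its lowest component $D_w$ has degree $w<0$. For $a\in A_n$ the elements $D^k(a)$ span a finite-dimensional space, and $D_w^k(a)$ is the component of $D^k(a)$ of degree $n+kw$. Thus $D_w$ is an LND, a contradiction. So $D$ preserves each $F^n$, and $\mu$ lies in $\cP_\lambda$.

Now let $(g_c)$ be a family over a smooth irreducible affine curve $C$ with $g_{c_0}=\id$. The subgroups $g_c\lambda g_c^{-1}$ define a $\KK[C]$-linear rational action of $\KK^\times$ on $A\otimes\KK[C]$. By the first step it preserves each $F^n\otimes\KK[C]$. So the free module $(F^n/F^{n+1})\otimes\KK[C]$ is a direct sum of weight submodules $N_j$. Over $c_0$ only the weight $n$ occurs. Hence $N_j=\mm_{c_0}N_j$ for $j\ne n$, where $\mm_{c_0}$ is the ideal of $c_0$. Since $\bigcap_k\mm_{c_0}^k=0$, we get $N_j=0$. This means that $\gr\circ(g_c\lambda g_c^{-1})=\lambda$ for all $c$. Lemma~\ref{gr}(c) gives $g_c\in\cU_\lambda Z_\lambda=\cP_\lambda$.
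\end{proof}

\section{Positive gradings} \label{s3}

In the two lemmas below $\lambda$ is positive. The maximal ideal $\mm=F^1$ defines the \emph{vertex} $o\in X$. Let $G$ be the stabilizer of $o$ in $\Aut(X)$.

\begin{lemma} \label{split}
There is a decomposition $X\cong X_0\times\KK^k$ with $o=(o_0,0)$ such that $\{o_0\}\times\KK^k$ is $\Aut(X)$-invariant. If all derivations map $A$ into $\mm$, then $G=\Aut(X)$.
\end{lemma}

\begin{proof}
If some derivation does not map $A$ into $\mm$, then $D(s)=1$ for a homogeneous derivation $D$ and a homogeneous element $s$. The degree of $D$ is negative, so $D$ is an LND. Thus $A=(\Ker D)[s]$, where $\Ker D\cong A/(s)$ is positively graded. By induction, $X\cong X_0\times\KK^k$, where all vector fields on the cone $X_0$ vanish at its vertex $o_0$. The Euler field of $X_0$ vanishes nowhere else. Hence $\{o_0\}\times\KK^k$ is the set of points at which the values of the vector fields on $X$ span a space of dimension exactly $k$. This set is invariant.
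\end{proof}

Composing with translations of $\KK^k$, we can move any family into $G$ without changing the members that already lie in $G$. It follows that $G^\circ=G\cap\Aut^\circ(X)$ and $\Aut^\circ(X)=\SAut(X)\cdot G^\circ$. Moreover, every element of $G\cap\cI(X)$ is joined to $\id$ by a family over $\KK$ inside $G$.

Fix an integer $d\ge2$ exceeding the degrees of some homogeneous generators of $A$, and consider
$$
\pi\colon G\to\GL(A/\mm^d), \qquad L:=\pi(G^\circ).
$$
Since $\mm^d\subseteq F^d$, an element $g\in G$ lies in $\cP_\lambda$ if and only if $\pi(g)$ preserves the images of all $F^n$; indeed, it suffices to test $g^{\pm1}$ on the generators. The group $Z_\lambda$ is a closed subgroup of $\prod_{n<d}\GL(A_n)$, and $\pi$ restricts to a closed embedding of it.

\begin{lemma} \label{jets}
\begin{itemize}
\item[(a)] The group $L$ is closed and connected. Every element of $\Lie L$ is induced by a derivation of $A$ preserving $\mm$.
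\item[(b)] The map $\pi$ identifies $Z_\lambda^\circ$ with the centralizer of $\pi\circ\lambda$ in $L$.
\item[(c)] $\Aut^\circ(X)=\SAut(X)\cdot\cU_\lambda\cdot Z_\lambda^\circ$.
\item[(d)] Every torus in $\Aut(X)$ is $\SAut(X)$-conjugate to a subgroup of $\cP_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \cite[2.2]{Bo}, the group $L$ is closed and connected, and it is the image of a single irreducible family $(g_c)$ in $G$. At a general point $c$ the differential of $c\mapsto\pi(g_c)$ is surjective. For a tangent vector $v$ at $c$, the map $g_c^{-1}\circ\partial_vg_c$ is a derivation of $A$ preserving $\mm$. These derivations induce all of $\Lie L$.

(b) Let $g\in G^\circ\cap\cP_\lambda$. By Lemma~\ref{gr}(a) we have $\gr g\in G^\circ$, and $\pi(\gr g)=\pi(g)$ if $\pi(g)$ commutes with $\pi\circ\lambda$. So $\pi$ maps $G^\circ\cap Z_\lambda$ onto the centralizer of $\pi\circ\lambda$. The centralizer of a torus in a connected group is connected, whence $G^\circ\cap Z_\lambda=Z_\lambda^\circ$.

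(c) Let $P\subseteq L$ be the stabilizer of the filtration, and put $L_1=\pi(G\cap\SAut(X))$. The subgroup $L_1$ is normal in $L$. The algebra $\Lie L$ is graded by $\lambda$, and $\Lie P=(\Lie L)_{\ge0}$. By (a), each element of $(\Lie L)_{<0}$ is induced by a sum of derivations of negative degrees that preserve $\mm$. Such a sum is an LND, so $\exp(\Lie L)_{<0}\subseteq L_1$. The map $(\xi,p)\mapsto\exp(\xi)p$ from $(\Lie L)_{<0}\times P$ to $L$ has surjective differential at $(0,1)$. Thus the subgroup $L_1P$ contains a dense open subset of $L$, and
$$
L=L_1P=PL_1.
$$
Hence $G^\circ\subseteq\SAut(X)\cdot(G^\circ\cap\cP_\lambda)$. By the proof of (b), $G^\circ\cap\cP_\lambda=\cU_\lambda Z_\lambda^\circ$.

(d) A torus acting on an affine space has a fixed point \cite{BB}. By Lemma~\ref{split}, after conjugation by a translation the given torus $S$ lies in $G^\circ$. Some $h\in L$ conjugates $\pi(S)$ into a maximal torus of $L$ containing $\pi\circ\lambda$, and hence into $P$. Write $h=p\,\pi(g)$ with $p\in P$ and $g\in G\cap\SAut(X)$. Then $gSg^{-1}\subseteq\cP_\lambda$.
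\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}]
By Lemma~\ref{dich}, either $\nn_{<0}(\lambda)=0$ or $\lambda$ is positive.

Let $\TT$ be a torus of maximal dimension. By Lemmas~\ref{noneg} and~\ref{jets}(d) we may assume that $\TT\subseteq\cP_\lambda$. The torus $\gr\TT$ commutes with $\lambda$ and has maximal dimension by Lemma~\ref{gr}(b). So it contains $\lambda$. Thus $\lambda=\gr\circ\lambda'$ for a one-parameter subgroup $\lambda'$ of $\TT$, and Lemma~\ref{gr}(a),(c) gives assertion~(a).

For positive $\lambda$, assertion (b) follows from Lemma~\ref{jets}(c). If $\nn_{<0}(\lambda)=0$, an irreducible family $(g_c)$ through $\id$ lies in $\cP_\lambda$. Then $(\gr g_c)$ is a family in $Z_\lambda$ through $\id$, and $g_c\in\cU_\lambda\cdot\gr g_c$.
\end{proof}

\begin{example} \label{cusp}
It is not enough to assume that the degrees of the LNDs are bounded below, even if $X$ is a cone. Let $C$ be the curve $x^2=y^3$ and $X=C\times\KK^2$, with the obvious three-dimensional torus $\TT$. Take a non-trivial line bundle $\mathcal L$ on $C$. A vector bundle with trivial determinant on an affine curve is trivial, so $X$ is the total space of $\mathcal L\oplus\mathcal L^{-1}$. Let $\lambda$ give degree $1$ to the fibre coordinate of $\mathcal L$ and act trivially on $\mathcal L^{-1}$. Then all nonzero homogeneous derivations have degree at least $-1$.

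The fixed locus of $\lambda$ is a singular surface with non-trivial normal bundle. If a one-parameter subgroup of $\TT$ has a singular surface as its fixed locus, this surface is cut out by a coordinate on $\KK^2$. So $\lambda$ is not conjugate into $\TT$.
\end{example}

\section{Half-rigid varieties}

We call $X$ \emph{half-rigid} if $\dim\nn_{\le0}(\lambda)<\infty$ for some $\lambda$. A rigid variety is half-rigid with trivial $\lambda$. A cone is half-rigid, because for a positive grading all derivations of non-positive degree form a finite-dimensional space.

\begin{theorem} \label{half}
Let $X$ be a half-rigid affine variety, $\TT$ a torus of maximal dimension in $\Aut(X)$, and $N(\TT)$ its normalizer. Then every torus of the same dimension is conjugate to $\TT$ under $\cI(X)$, and
$$
\Aut(X)=\cI(X)\cdot N(\TT), \qquad \Aut^\circ(X)=\cI(X)\cdot\TT.
$$
If $\nn_{\le0}(\lambda)=0$ for some $\lambda$, which holds whenever $X$ is not a cone, then $\cI(X)=\cU_\lambda$ and both products are semi-direct.
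\end{theorem}

For rigid $X$ and trivial $\lambda$ we get $\cI(X)=\cU_\lambda=\{\id\}$. So Theorem~\ref{tori}(a) contains \cite[Theorem~1]{AG}, and Theorem~\ref{half} contains \cite[Theorem~1.2]{Pe}. The arguments of these two papers enter through the next statement.

\begin{proposition} \label{centr}
If there is no nonzero homogeneous LND of degree zero, then $Z_\lambda^\circ$ is a torus.
\end{proposition}

\begin{proof}
Let $\mu,\mu'$ be one-parameter subgroups of $Z_\lambda$. Decompose the Euler derivation of $\mu'$ with respect to $\mu$. As in Lemma~\ref{noneg}, a lowest component of negative degree or a highest component of positive degree would be an LND, and its $\lambda$-degree is zero. So $\mu$ and $\mu'$ commute. Consequently, $Z_\lambda$ has a torus $T$ containing all its tori.

Let $(z_c)$ be a family in $Z_\lambda$ over a smooth irreducible affine curve $C$, with $z_{c_0}=\id$. If $E$ is the Euler derivation of a one-parameter subgroup of $T$, then so is $z_cEz_c^{-1}$. Its eigenvalue on a given $T$-eigenvector is an integer depending regularly on $c$, hence is constant. So $z_c$ commutes with $T$.

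We regard the family as an automorphism $z$ of $A\otimes\KK(C)$. Let $p$ be a point of the smooth completion of $C$, let $t$ be a local parameter at $p$, and let $\theta=t\,d/dt$ act on the second factor. Write
$$
\nabla:=z\theta z^{-1}=\theta+\sum_{j\ge-k}t^j\delta_j,
$$
where the $\delta_j$ are derivations of $A$ of degree zero and $k\ge0$ is as small as possible. If $a\in A$ and $z^{-1}(a)=\sum a_i\otimes h_i$, then $\nabla^m(a)=\sum\theta^m(h_i)z(a_i)$. So all $\nabla^m(a)$ lie in $W\otimes\KK(C)$ for one finite-dimensional space $W\subseteq A$, and their pole orders at $p$ are bounded. The coefficient of $t^{-km}$ in $\nabla^m(a)$ is $\delta_{-k}^m(a)$. For $k>0$ this would make $\delta_{-k}$ a nonzero LND. Thus $k=0$, and $\delta_0$ is locally finite.

The nilpotent part of $\delta_0$ is an LND of degree zero, so $\delta_0$ is semisimple. Its eigenspaces grade $A$ by a finitely generated subgroup of $\KK$, which is a lattice. This grading defines a torus in $Z_\lambda$, hence a subtorus of $T$. Therefore $\delta_0$ acts on each weight space $A_\chi$ of $T$ by a scalar $r_p(\chi)$.

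Take $0\ne a\in A_\chi$, and let $f_1,\ldots,f_s\in\KK[C]$ be the nonzero coordinates of $z(a)$ in a basis of $A_\chi$. The lowest term of the equation $\nabla(z(a))=0$ gives $\min_i\ord_pf_i=-r_p(\chi)$. Choose a linear function $\xi$ on $A$ with $\xi(a)=1$. The rational $1$-form $\xi\bigl(z\,d(z^{-1}a)\bigr)$ has residue $r_p(\chi)$ at $p$, so $\sum_pr_p(\chi)=0$. Thus the divisor of each $f_i$ dominates one and the same divisor of degree zero, and so equals it. Hence the $f_i$ are proportional, and $z_c(a)\in\KK a$ for all $c$.

We see that the family is diagonal in a system of $T$-homogeneous generators of $A$. Such diagonal automorphisms form a quasitorus in $Z_\lambda$ with neutral component $T$. So $z_c\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
By Lemma~\ref{dich}, we may choose $\lambda$ so that either it is positive or $\nn_{\le0}(\lambda)=0$. In both cases $Z_\lambda^\circ$ is a connected linear algebraic group. It is the product of any of its maximal tori and the subgroup generated by its $\GG_a$-subgroups. So its maximal tori are conjugate under $\SAut(X)$.

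By Theorem~\ref{tori}(a), every torus of maximal dimension is $\cI(X)$-conjugate to a maximal torus of $Z_\lambda^\circ$. This proves the conjugacy. Applying it to $g\TT g^{-1}$ for $g\in\Aut(X)$, we get the first equality. The second follows from Theorem~\ref{tori}(b).

Assume that $\nn_{\le0}(\lambda)=0$. We may take $\TT=Z_\lambda^\circ$. A family $(g_s)_{s\in\KK}$ with $g_0=\id$ lies in $\cP_\lambda$, and the morphism $s\mapsto\gr g_s$ from $\KK$ to $\TT$ is constant. Thus $\cI(X)=\cU_\lambda$. If $u\in\cU_\lambda$ normalizes $\TT$, then $utu^{-1}=\gr(utu^{-1})=t$ for all $t\in\TT$. So $u\in Z_\lambda$, and $u=\gr u=\id$.
\end{proof}

\begin{example} \label{susp}
Let $Y$ be an affine variety and $p\in\KK[Y]$ a nonzero function such that the cyclic cover $W=\{x^n=p\}\subseteq\KK\times Y$ is irreducible and rigid. Consider
$$
X=\{x^ny=p\}\subseteq\KK^2\times Y,\qquad \deg x=1,\quad \deg y=-n,\quad \deg\KK[Y]=0.
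$$
Then $\nn_{\le0}(\lambda)=0$. Indeed, let $D\ne0$ be a homogeneous LND of degree $\le0$. The last nonzero $D^k(y)$ has negative degree, so it is divisible by $y$. Hence $D(y)=0$. As the ideal $(y-1)$ contains no nonzero homogeneous element, $D$ induces a nonzero LND on $A/(y-1)=\KK[W]$, a contradiction. On the other hand, every LND $\delta$ of $\KK[Y]$ gives the LND $x^n\delta+\delta(p)\partial_y$ of $A$.

For instance, take $Y=\KK^2$ and $p=z_1^n+z_2^n+c$ with $n\ge3$ and $c\in\KK$. For $c=0$ the cover $W$ is rigid by \cite[Lemma~4]{KZ}, and the general case follows by passing to the associated graded algebra. The threefold $X$ is neither rigid nor semirigid. For $c\ne0$ it is not a cone either. Otherwise, being smooth, it would be $\KK^3$; but $\cI(\KK^3)$ contains ${\rm SL}_3$, while $\cU_\lambda$ contains no non-trivial torus.
\end{example}

\section{Automorphisms of cones}

The next result removes rigidity from \cite[Proposition~1]{AG}. Reductive groups are not assumed to be connected.

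\begin{theorem} \label{levi}
Let $X$ be a cone and $G$ the stabilizer of its vertex. Then $G=R\ltimes G_1$, where $R$ is a reductive algebraic group and $G_1\subseteq\cI(X)$. Moreover,
$$
\Aut(X)/\cI(X)\cong R/[R^\circ,R^\circ], \qquad \Aut(X)/\Aut^\circ(X)\cong R/R^\circ.
$$
In particular, the first quotient is a finite extension of a torus, and the second is finite.
\end{theorem}

\begin{proof}
Let $\lambda$ be positive and $\TT$ a maximal torus of $Z_\lambda$. It has maximal dimension by Theorem~\ref{tori}(a). The vertex is its only fixed point, so $N(\TT)\subseteq G$, and Theorem~\ref{half} gives $G=(G\cap\cI(X))\cdot N(\TT)$.

Consider $\rho\colon G\to\GL(\mm/\mm^2)$ and put $\Gamma=\rho(G)$. Homogeneous lifts of a basis of $\mm/\mm^2$ generate $A$, so $\rho$ is injective on $\TT$. The group $N(\TT)$ permutes the weights of $\TT$ on $\mm/\mm^2$, and hence $N(\TT)\cap Z_\lambda^\circ$ has finite index in $N(\TT)$. Thus $G^\circ$ has finite index in $G$. By Lemma~\ref{jets}(a),(b), the group $\Gamma$ is algebraic, $\Gamma^\circ=\rho(G^\circ)$, and $\rho(\TT)$ is a maximal torus of $\Gamma$. Let $\overline\Gamma$ be the quotient of $\Gamma$ by its unipotent radical.

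A one-parameter subgroup of $\TT$ is positive if and only if its weights on $\mm/\mm^2$ are positive. So we may replace $\lambda$ by the sum of its orbit under the normalizer of $\rho(\TT)$ in $\Gamma$. Now $N(\TT)\subseteq Z_\lambda$. The image of $\lambda$ in $\overline\Gamma$ commutes with the normalizer of a maximal torus, and hence is central.

A surjection of connected algebraic groups maps the centralizer of a torus onto the centralizer of its image \cite[11.14]{Bo}. By Lemma~\ref{jets}(b), the group $Z_\lambda^\circ$ maps onto $\overline\Gamma^\circ$. Since $G=G^\circ N(\TT)$, the map $Z_\lambda\to\overline\Gamma$ is surjective. Its kernel acts unipotently on $\mm/\mm^2$ and therefore on every $A_n$. So a Levi subgroup $R$ of $Z_\lambda$, which exists by \cite{Mo}, maps isomorphically onto $\overline\Gamma$. Thus $G=R\ltimes G_1$, where $G_1$ is the kernel of $G\to\overline\Gamma$.

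The unipotent radical of $Z_\lambda$ and the group $[R^\circ,R^\circ]$ lie in $\SAut(X)$. In particular, $\Aut(X)=\cI(X)\cdot R$. Every morphism from $\KK$ to a torus is constant, so $G\cap\cI(X)$ maps into the commutator subgroup of $\overline\Gamma^\circ$. It follows that $R\cap\cI(X)=[R^\circ,R^\circ]$ and $G_1\subseteq\cI(X)$. Finally, $G^\circ$ maps to $\overline\Gamma^\circ$, so $R\cap\Aut^\circ(X)=R^\circ$.
\end{proof}

\section{The automorphism group of a trinomial hypersurface} \label{s6}

Divide the variables $x_1,\ldots,x_n$ into $m\ge3$ groups. Let $M_i$ be a monomial involving exactly the variables of the $i$th group, and put
$$
f=M_1+\ldots+M_m,\qquad X=X_f=\{f=0\}\subseteq\KK^n.
$$
For $m=3$ these are the trinomial hypersurfaces of \cite{AG}. If some $M_i$ is linear, then $X\cong\KK^{n-1}$. From now on we assume that $\deg M_i\ge2$ for all $i$.

The polynomial $f$ is homogeneous for suitable positive weights, so its factors vanish at the origin. At a critical point of $f$ some variable in each group vanishes, so the critical locus has codimension at least three. Hence $f$ is irreducible, and $X$ is a singular cone.

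As in \cite{AG}, let $P(f)$ be the group of permutations of the variables preserving $f$, and $\HH=\HH(f)$ the quasitorus of diagonal matrices multiplying $f$ by a scalar. Let $q$ be the sum of the quadratic monomials of $f$. It is a non-degenerate form in $r\ge0$ of the variables; let $Q$ be their span in $V=\mm/\mm^2$. Denote by $R(f)$ the subgroup of $\GL_n(\KK)$ generated by $P(f)$, $\HH$ and the orthogonal group ${\rm O}(q)$. Finally, let $\cI_0(X)$ be the group of automorphisms that fix the origin and act identically on $Q$ and on $V/Q$.

\begin{theorem} \label{main}
Every automorphism of $X$ fixes the origin, and
$$
\Aut(X)=R(f)\ltimes\cI_0(X).
$$
We have $\cI(X)=\cI_0(X)$ if $r\le2$, and $\cI(X)=\SO(q)\ltimes\cI_0(X)$ if $r\ge3$. In particular, if $f$ has at most one quadratic monomial, then
$$
\Aut(X)=\bigl(P(f)\ltimes\HH\bigr)\ltimes\cI(X),\qquad \Aut^\circ(X)=\HH^\circ\ltimes\cI(X).
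$$
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{s7}. If $r\ge2$, then $X$ has an equation of the form $uv=h$ and is not rigid. So for rigid trinomial hypersurfaces we recover the formula $\Aut(X)=P(f)\ltimes\HH$ of \cite[Theorem~3]{AG}.

\begin{example}
For $f=x_1x_2^2+x_3x_4^2+x_5^3$ the group $\HH$ is a three-dimensional torus and $P(f)\cong\ZZ/2\ZZ$. The hypersurface is not rigid. Its automorphism group has two connected components, and $\cI(X)$ consists of the automorphisms tangent to the identity at the origin.
\end{example}

\begin{example} \label{nosaut}
Let $X$ be the trinomial threefold $x^ny=p$, where $p=z_1^n+z_2^n$ and $n\ge3$, graded as in Example~\ref{susp}. We claim that $\cI(X)=\cU_\lambda$ is larger than $\SAut(X)$. By Theorems~\ref{half} and~\ref{main}, it follows that $P(f)$, $\HH$ and $\SAut(X)$ do not generate $\Aut(X)$, and that the tori of maximal dimension are not all conjugate under $\SAut(X)$.

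For $u\in\cU_\lambda$ let $u_1$ be the component of degree one of the linear map $u$. The map $u\mapsto u_1$ is additive. Let $D$ be a homogeneous LND of degree one. Since $D(x)\in A_2=x^2\KK[z_1,z_2]$, we have $D(x)=0$. So $D=x\delta$ on $\KK[z_1,z_2]$ for an LND $\delta$. As $D(y)\in xy\KK[z_1,z_2]$, the equation of $X$ shows that $p$ divides $\delta(p)$. Then $\delta$ kills $p$ and its linear factors, so $D=0$. Thus all components of any LND have degree at least two, and $u_1=0$ for all $u\in\SAut(X)$.

Now let $\delta=p_{z_2}\partial_{z_1}-p_{z_1}\partial_{z_2}$. The automorphism $\exp(x\delta)$ of $(\KK[x]/(x^n))[z_1,z_2]$ fixes $p$ and has Jacobian $1$. Every automorphism with Jacobian $1$ over $\KK[x]/(x^n)$ lifts to $\KK[x]$ by \cite{EMV}; this fact was applied in the same way to the Koras--Russell cubic in \cite{DMP}. A lift $u$ satisfies $u^{\pm1}(p)\equiv p \pmod{x^n}$. So it extends to $A=\KK[x,z_1,z_2,p/x^n]$. The extension lies in $\cU_\lambda$, and $u_1(z_i)=x\delta(z_i)\ne0$.
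\end{example}

\section{Proof of Theorem~\ref{main}} \label{s7}

A linear change of variables turns $x_i^2+x_j^2$ into $x_ix_j$. Repeating this, we make $f$ \emph{reduced}, which means that at most one of its monomials is the square of a variable. The number of monomials may drop to two. The group $R(f)$ does not change: it consists of the linear maps that multiply $f$ by a scalar, preserve the span of the variables of $q$, and permute the other variables up to scalars.

In the next lemma we also allow variables that do not occur in the polynomials. Put $\TT_f=\HH(f)^\circ$.

\begin{lemma} \label{mono}
Let $f$ and $g$ be reduced, and let $\phi\colon\KK[X_g]\to\KK[X_f]$ be an isomorphism with $\phi\TT_g\phi^{-1}=\TT_f$. Then $\phi$ is induced by a substitution $\Phi$ that maps variables bijectively to scalar multiples of variables, and $\Phi(g)=cf$ with $c\in\KK^\times$. In particular, $N(\TT_f)=P(f)\ltimes\HH(f)$, and $\TT_f$ has maximal dimension in $\Aut(X_f)$.
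\end{lemma}

\begin{proof}
Identify the two tori, and lift $\phi$ to a weight-preserving homomorphism $\Phi$ of polynomial rings. It is bijective on the cotangent spaces at the origin, and the torus contains a positive one-parameter subgroup $\lambda$. So $\Phi$ is an isomorphism, and $\Phi(g)=cf$.

Let $l_i\in\ZZ^n$ be the exponent vector of $M_i$, and $\nu$ the weight of $f$. The rational weight space is the quotient of $\QQ^n$ by the differences $l_i-l_{i'}$. Call a variable $z$ \emph{pure of exponent $a$} if $z^a$ is one of the monomials of the polynomial. Its weight is then $\nu/a$, while the weights of non-pure variables do not lie in $\QQ\nu$.

A non-pure variable $x_j$ is the only monomial of its weight. Indeed, the exponent vector of such a monomial differs from that of $x_j$ by $\sum c_il_i$ with $\sum c_i=0$. Each $M_i$ contains a variable other than $x_j$, so all $c_i$ are non-negative, hence zero. Since $\Phi$ matches the weights of the cotangent spaces, it maps non-pure variables to multiples of non-pure variables.

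For pure variables we use induction on the exponent $a$. Let $z_1,\ldots,z_s$ and $z'_1,\ldots,z'_s$ be the pure variables of exponent $a$ in $f$ and in $g$. Comparing weights, we get $\Phi(z'_i)=\ell_i+h_i$, where the $\ell_i$ are independent linear forms in $z_1,\ldots,z_s$ and the $h_i$ do not involve $z_1,\ldots,z_s$. The images of the other variables do not involve $z_1,\ldots,z_s$ either. For smaller exponents this holds by induction, and for larger ones because their $\lambda$-degree is too small.

The terms of degrees $a$ and $a-1$ in $z_1,\ldots,z_s$ in the equality $\Phi(g)=cf$ give
$$
\sum\ell_i^a=c\sum z_i^a,\qquad \sum\ell_i^{a-1}h_i=0.
$$
The second equation forces $h_i=0$ for all $i$. If $a=2$, then $s\le1$. If $a\ge3$, the Hessians of the two sides of the first equation show that $(\ell_1\cdots\ell_s)^{a-2}$ is proportional to $(z_1\cdots z_s)^{a-2}$. In both cases each $\ell_i$ is a multiple of a variable.

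Taking $g=f$, we find $N(\TT_f)$. It follows that $\TT_f$ lies in no larger torus. So it is a maximal torus of the algebraic group $Z_\lambda$, and it has maximal dimension by Theorem~\ref{tori}(a).
\end{proof}

Assume again that all variables occur in $f$.

\begin{lemma} \label{der}
For every derivation $D$ of $\KK[X]$ and every $j$, the element $D(x_j)$ lies in $\mm$, and its class in $V$ lies in $\KK x_j+Q$.
\end{lemma}

\begin{proof}
Lift $D$ to the polynomial ring. Subtracting a polynomial multiple of the Euler derivation changes $D(x_j)$ by a multiple of $x_j$, so we may assume that $D(f)=0$. Then $D(x_j)\,\partial f/\partial x_j$ lies in the monomial ideal generated by the $\partial f/\partial x_k$ with $k\ne j$.

Let $\mu$ be a monomial of $D(x_j)$. For some $k\ne j$ the monomial $M'/x_k$ divides $\mu M/x_j$, where $M$ and $M'$ are the monomials of $f$ containing $x_j$ and $x_k$. If $M'=M$, then $x_j$ divides $\mu$. Otherwise $M'/x_k$ divides $\mu$. So $\mu\ne1$, and if $\mu$ is linear, it is either $x_j$ or a variable of $q$.
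\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{split} and~\ref{der}, all automorphisms fix the origin. By Theorem~\ref{half} and Lemma~\ref{mono}, applied to the reduced form of $f$, we have $\Aut(X)=\cI(X)\cdot R(f)$.

Lemmas~\ref{jets}(a) and~\ref{der} show that $\Aut^\circ(X)$ preserves $Q$ and acts diagonally on $V/Q$. Hence there is a homomorphism
$$
\sigma\colon\Aut(X)\to\GL(Q)\times\GL(V/Q).
$$
Its kernel is $\cI_0(X)$, and it is injective on $R(f)$. Every automorphism multiplies $q$ by a scalar, since $q$ spans the kernel of $S^2V\to\mm^2/\mm^3$. So $\sigma(\Aut^\circ(X))$ lies in the product of $\KK^\times\cdot\SO(q)$ and a torus.

Let $S\subseteq R(f)$ be the group $\SO(q)$ if $r\ge3$, and the trivial group otherwise. Then $S\subseteq\SAut(X)$, and the quotient of the above product by $\sigma(S)$ is a torus. Morphisms from $\KK$ to a torus are constant, so $\sigma(\cI(X))=\sigma(S)$. Therefore $\sigma(\Aut(X))=\sigma(R(f))$, which gives $\Aut(X)=R(f)\ltimes\cI_0(X)$.

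Write an element of $\cI_0(X)$ as $uh$ with $u\in\cI(X)$ and $h\in R(f)$. Then $\sigma(h)\in\sigma(S)$, so $h\in S$ and $uh\in\cI(X)$. Thus $\cI(X)=S\ltimes\cI_0(X)$.

Finally, if $f$ has at most one quadratic monomial, then $f$ is reduced, $r\le2$ and ${\rm O}(q)\subseteq P(f)\ltimes\HH$. The formula for $\Aut^\circ(X)$ follows from Theorem~\ref{half}.
\end{proof}

\section{Isomorphisms between trinomial hypersurfaces}

\begin{theorem} \label{iso}
Let $f$ and $g$ be polynomials as in Section~\ref{s6}. The varieties $X_f\times\KK^a$ and $X_g\times\KK^b$ are isomorphic if and only if $a=b$, the quadratic parts of $f$ and $g$ have the same rank, and the remaining parts coincide after renaming the variables.

In particular, two trinomial hypersurfaces in $\KK^n$ are isomorphic if and only if either both trinomials have a linear term, or they differ by a permutation of variables.
\end{theorem}

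\begin{proof}
The conditions are clearly sufficient. For necessity, pass to the reduced forms, and regard the coordinates on $\KK^a$ and $\KK^b$ as variables not occurring in $f$ and $g$. The tori $\TT_f$ and $\TT_g$ have maximal dimension by Lemma~\ref{mono}. By Theorem~\ref{half}, we can compose a given isomorphism with an automorphism so that it carries $\TT_g$ to $\TT_f$. By Lemma~\ref{mono} the reduced forms then coincide after renaming the variables. This proves the first assertion.

A trinomial hypersurface is smooth exactly when the trinomial has a linear term, and it is then isomorphic to $\KK^{n-1}$. Let $f$ and $g$ be trinomials without linear terms such that $X_f\cong X_g$. Their non-quadratic parts agree, so they have the same number $s$ of quadratic monomials. The common rank $r$ then determines the quadratic part: it consists of $r-s$ products of two variables and $2s-r$ squares.
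\end{proof}

\begin{remark}
The stable statement fails if a constant term is allowed. The Danielewski surfaces $xy+z^2+1=0$ and $x^2y+z^2+1=0$ are not isomorphic but have isomorphic cylinders; see \cite{GP} for this and further examples.
\end{remark}

Two questions are left open. First, we do not give generators of $\cI(X)$; by Example~\ref{nosaut}, the $\GG_a$-actions do not suffice. Second, we do not know whether $\Aut^\circ(X)$ acts through a torus on the Makar-Limanov invariant $\KK[X]^{\SAut(X)}$ of every affine variety. By Theorem~\ref{half}, for half-rigid $X$ this amounts to asking whether $\cI(X)$ acts on it trivially.

\end{document}
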